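\documentclass{article}

\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Local equivalence of perfect tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a quasi-polynomial time test for local unitary equivalence of perfect tensors, that is, of absolutely maximally entangled states with an even number of parties. No assumption is made on the support or on the algebraic form of the states. We also show that the group of local symmetries of a perfect tensor has quasi-polynomial order. For a fixed number of parties, this bound is optimal up to the constant in the exponent. Both results extend to unitary gates whose one-body correlations are bounded away from one. The equivalences are the zeros of a system of quadratic equations with a uniformly invertible linearization. The main step is to show that a logarithmic tensor power of each such zero is an approximate joint eigenvector of operators which can be computed from the equations alone.
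\end{abstract}

\section{Introduction}

In \cite{Mil78}, Miller proved that isotopy of Latin squares of order $d$ can be tested in time $d^{O(\log d)}$, extending an argument of Tarjan for groups. The reason is that a Latin square is generated by logarithmically many of its elements. For the same reason it has at most $d^{O(\log d)}$ symmetries.

The quantum counterpart of a pair of orthogonal Latin squares is a perfect tensor with four parties. In general, a unit vector $\psi\in(\C^d)^{\otimes 2p}$, $p\geq2$, is called a \emph{perfect tensor}, or an \emph{absolutely maximally entangled state}, if its reduced state on every set of $p$ parties is maximally mixed \cite{GAL15,PYHP15}. Perfect tensors exist even for $p=2$, $d=6$, where orthogonal Latin squares do not \cite{RBB22}. Relabelling is replaced by the action of the \emph{local unitaries} $g=g_1\otimes\cdots\otimes g_{2p}$, and $\psi,\phi$ are said to be \emph{equivalent} if $g\psi=\phi$ for some such $g$. For four parties there are infinitely many equivalence classes for each $d\geq4$ \cite{RRKL23}. The problem of recognizing equivalent absolutely maximally entangled states is discussed in \cite{GAL15,BR20,RL24}.

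One approach to local equivalence is to diagonalize the reduced states \cite{Kra10}. There is a polynomial time algorithm when one of two tripartite states is random \cite{CEMQ26}. For perfect tensors the one-party reduced states are scalars, and this approach gives nothing. A second approach is to evaluate polynomial invariants. They separate many explicit examples \cite{RRKL23,RL24}, but they do not provide an efficient test. A third approach is to assume a combinatorial form. Burchardt and Raissi determined the possible equivalences for several classes of states of minimal support \cite{BR20}, and Claudet and Perdrix found a quasi-polynomial algorithm for qubit graph states \cite{CP25}. See \cite{CGQ24} for the complexity of the unrestricted problem. To our knowledge, all methods available for arbitrary perfect tensors take time at least exponential in $d$.

In this paper we obtain Miller's bound for all perfect tensors. Let $N=d^{2p}$ be the number of coefficients of $\psi$.

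\begin{theorem}\label{main1}
There is a deterministic algorithm which, given two perfect tensors $\psi,\phi\in(\C^d)^{\otimes2p}$ and $0<\varepsilon<\frac12$, runs in time $N^{O(\log d)}\log^{O(1)}(1/\varepsilon)$, and either finds a local unitary $g$ with $\|g\psi-\phi\|\leq\varepsilon$ or correctly reports that $\psi$ and $\phi$ are not equivalent.

If the coefficients of $d^{p/2}\psi$ and $d^{p/2}\phi$ lie in $\mathbb{Q}(i)$ and have $b$ bits, then equivalence can be decided exactly with $N^{O(\log d)}b^{O(1)}$ arithmetic operations and comparisons of rational numbers.
\end{theorem}

The first statement counts bit operations. In the second one, each arithmetic operation has unit cost. By the Kempf--Ness theorem \cite{KN79}, two perfect tensors are equivalent if and only if they are related by an invertible product operator, so the theorem applies to SLOCC equivalence as well.

A perfect tensor is also the encoding map of a quantum code, and its local symmetries are the transversal gates of that code. Let $G(\psi)\subset PU(d)^{2p}$ be the stabilizer of the line $\C\psi$. This group is finite by the argument of Eastin and Knill \cite{EK09}, which gives no bound on its order.

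\begin{theorem}\label{main2}
There is an absolute constant $C$ such that $|G(\psi)|\leq N^{C\log d}$ for every perfect tensor $\psi\in(\C^d)^{\otimes2p}$. For each $p\geq 2$ and infinitely many $d$, there is a perfect tensor with $|G(\psi)|\geq\frac14\,d^{\log d/\log 4p}$.
\end{theorem}

We use only two properties of a perfect tensor. It defines a unitary $U$ from $p$ parties to the other $p$, and no one-body observable of the input is correlated with a one-body observable of the output. The second property can be relaxed. Let $c(U)\in[0,1]$ be the largest such correlation, see Definition \ref{defgate}. The groups $G(U)$ and the distance $\dist(U,V)$ are defined there too.

\begin{theorem}\label{main3}
For each $c<1$ there is a constant $C$ with the following property. Suppose $U,V$ are unitaries on $(\C^d)^{\otimes p}$ and $c(U)\leq c$. Then $|G(U)|\leq N^{C\log(pd)}$. For $0<\varepsilon\leq N^{-C}$, one can in time $N^{C\log(pd)}\log^{C}(1/\varepsilon)$ either find local unitaries showing that $\dist(U,V)\leq Cp\varepsilon$, or correctly report that $\dist(U,V)>\varepsilon$.
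\end{theorem}

Our method does not cover absolutely maximally entangled states with an odd number of parties, see the remark at the end of the paper.

A perfect tensor has no preferred basis, so there are no generators whose images could be guessed. Instead we write the equivalences as the zeros of quadratic equations, using the product test of Harrow and Montanaro \cite{HM13}. We then pass to symmetric tensors of degree $k$ which nearly satisfy the equations, as in the symmetric extension hierarchy \cite{DPS04}. For the general problem of finding a product vector in a subspace, Barak, Kothari and Steurer \cite{BKS17} use a degree of about the square root of the dimension. For our equations a logarithmic degree is enough, because of a decay estimate of Agmon type \cite{Agm82}, see Lemma \ref{decay}. The operators which read off the coordinates of a zero are modelled on Werner's cloning map \cite{Wer98}. They play the role of the multiplication matrices in the eigenvalue method for polynomial systems \cite{AS88}, although they need not commute. The search among their spectral projections uses the pruning idea of \cite{KM93}.

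In section \ref{pre}, we translate perfect tensors into gates and compute the linearization of the product test. In section \ref{zeros}, we study regular zeros of quadratic equations. In section \ref{eigen}, we show how to list them, see Theorem \ref{list}. In section \ref{proofs}, we prove the three main results.

\section{Preliminaries}\label{pre}

\subsection{Notations}
All Hilbert spaces are complex and finite dimensional, and inner products are linear in the second variable. We write $\|\cdot\|$ for the norm of a vector and for the operator norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The angle between the lines spanned by $x$ and $y$ is denoted by $\angle(x,y)\in[0,\frac\pi2]$. Both the angle and its sine are metrics on the set of lines. For unit vectors we have $\|xx^*-yy^*\|_2=\sqrt2\sin\angle(x,y)$.

The symmetric tensors in $H^{\otimes k}$ form the space $\Sym^kH$. If $L$ is a linear map defined on $H\otimes H$, then $L_{12}$ means $L$ applied to the first two factors of a longer tensor product.

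An algorithm reads a complex input through rational approximations of any requested precision. We use the standard fact that linear systems can be solved, and eigenvalue and singular value decompositions can be approximated, in time polynomial in the dimension and the number of bits. A complex number is called rational if it lies in $\mathbb{Q}(i)$.

\subsection{Perfect Tensors and Gates}
Fix $d,p\geq2$, and put $D=d^p$, so that $N=D^2$. Let $M$ be the algebra of operators on $(\C^d)^{\otimes p}$, and let $\tau=\frac1D\Tr$. We regard $M$ as a Hilbert space of dimension $N$, with inner product $\tau(X^*Y)$ and norm $|X|$. Note that $\|X\|\leq\sqrt D\,|X|$.

As a Hilbert space, $M=M_1\otimes\cdots\otimes M_p$, where each $M_i$ is a copy of the $d\times d$ matrices with the normalized trace. A \emph{product unitary} is an element $A_1\otimes\cdots\otimes A_p$ with every $A_i$ unitary. Let $\g\subset M$ be the span of the traceless operators which act on a single factor.

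\begin{definition}\label{defgate}
A unitary $U\in M$ is called a gate. For gates $U,V$, we define
\begin{align*}
\dist(U,V)&=\min\{|AU-VB| : A,B \text{ product unitaries}\},\\
c(U)&=\max\{|\tau(X^*UYU^*)| : X,Y\in\g,\ |X|=|Y|=1\}.
\end{align*}
The group $G(U)$ consists of the product unitaries $A$, modulo phases, for which $U^*AU$ is a product unitary.
\end{definition}

The matrix of a vector $\psi\in(\C^d)^{\otimes2p}$ is the element $U\in M$ such that $\psi=D^{-1/2}\sum_{a,b}U_{ab}\,e_a\otimes e_b$.

\begin{proposition}\label{gate}
Suppose $\psi,\phi$ are perfect tensors with matrices $U,V$. Then $U,V$ are gates and $c(U)=0$. Moreover $\min_g\|g\psi-\phi\|=\dist(U,V)$, where $g$ runs over the local unitaries, and $G(\psi)\cong G(U)$.
\end{proposition}

\begin{proof}
The reduced state of $\psi$ on the first $p$ parties is $UU^*/D$, so $U$ is unitary, and so is $V$. The passage from a vector to its matrix is isometric, and the matrix of $(X\otimes Y)\psi$ is $XUY^t$. This proves the last two assertions.

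Let $X,Y$ be traceless operators, each acting on a single factor. Since $p\geq2$, the reduced state of $\psi$ on any two parties is maximally mixed. Hence $\tau(U^*XUY^t)=\langle\psi,(X\otimes Y)\psi\rangle=0$. The space $\g$ is closed under adjoints and transposes, so $c(U)=0$.
\end{proof}

We recall the following bound of Scott \cite{Sco04}.

\begin{proposition}\label{scott}
If there is a perfect tensor in $(\C^d)^{\otimes2p}$, $p\geq2$, then $p\leq d^2-1$.
\end{proposition}

\subsection{The Product Test}
Let $S_i$ be the unitary on $M\otimes M$ which exchanges the two copies of $M_i$, and let
$$\Pi=\prod_{i=1}^p\frac{1+S_i}{2}.$$
This projection is the product test of \cite{HM13}. If $z\in M$ is a unit vector with reduced state $\rho_i$ on $M_i$, then $\langle z\otimes z,S_i(z\otimes z)\rangle=\Tr\rho_i^2$. So $\Pi$ fixes $z\otimes z$ if and only if $z$ is a product vector.

\begin{lemma}\label{tangent}
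Suppose $A$ is a product unitary and $\eta\in M$ is orthogonal to $A$. Then
$$\|(1-\Pi)(A\otimes\eta+\eta\otimes A)\|\geq\min_{X\in\g}|\eta-AX|.$$
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,p\}$, let $\eta_J$ be the component of $\eta$ which lies in $A_i^\perp$ at the factors $i\in J$, and in $\C A_i$ at the other factors. Then $\eta_\emptyset=0$, and $\sum_{|J|=1}\eta_J$ is the projection of $\eta$ onto $A\g$.

The vector $v_J=A\otimes\eta_J+\eta_J\otimes A$ lies in the tensor product of the spaces $(A_i\otimes A_i^\perp)\oplus(A_i^\perp\otimes A_i)$ for $i\in J$, and $\C A_i\otimes A_i$ for $i\notin J$. These tensor products are invariant under $\Pi$, and they are orthogonal for distinct $J$.

On $A_i\otimes A_i^\perp$ the projection $\frac12(1+S_i)$ is $2^{-1/2}$ times an isometry. Moreover $\Pi(A\otimes\eta_J)=\Pi(\eta_J\otimes A)$. Therefore $\|\Pi v_J\|^2=2^{2-|J|}|\eta_J|^2$, whereas $\|v_J\|^2=2|\eta_J|^2$. We obtain
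$$\Big\|(1-\Pi)\sum_Jv_J\Big\|^2=\sum_{J\neq\emptyset}(2-2^{2-|J|})|\eta_J|^2\geq\sum_{|J|\geq2}|\eta_J|^2.\qedhere$$
\end{proof}

\section{Regular Zeros}\label{zeros}
In this section and the next, $H$ is a Hilbert space of dimension $n$, and $L$ is a linear map from $H\otimes H$ to another Hilbert space, with $\|L\|\leq1$. We fix $0<\gamma\leq1$.

\begin{definition}
Let $0\leq\varepsilon\leq1$. A unit vector $x\in H$ is called an $(\varepsilon,\gamma)$-zero of $L$, if
$$\|L(x\otimes x)\|\leq\varepsilon\quad\text{and}\quad\|L(x\otimes\eta+\eta\otimes x)\|\geq\gamma\|\eta\|,\ \ \forall\,\eta\perp x.$$
\end{definition}

\begin{proposition}\label{sep}
If $x$ and $y$ are $(0,\gamma)$-zeros spanning distinct lines, then $\angle(x,y)\geq\arctan\gamma$.
\end{proposition}

\begin{proof}
We may assume that $y$ is not orthogonal to $x$. Then $y$ is a multiple of $x+\eta$, for some nonzero $\eta\perp x$. We have $L(x\otimes\eta+\eta\otimes x)=-L(\eta\otimes\eta)$, so $\gamma\|\eta\|\leq\|\eta\|^2$. Thus $\tan\angle(x,y)=\|\eta\|\geq\gamma$.
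\end{proof}

A regular zero can be computed from a rough approximation by Newton's method. For $z\neq0$, let us define the \emph{Newton step} to be $z'=z+\eta$, where $\eta\perp z$ minimizes $\|L(z\otimes z+z\otimes\eta+\eta\otimes z)\|$, provided that the minimizer is unique. This is a linear least squares problem, and it commutes with rescaling $z$.

\begin{lemma}\label{newton}
Suppose $x$ is an $(\varepsilon,\gamma)$-zero with $\varepsilon\leq\gamma^2/400$, and $t=\tan\angle(z,x)\leq\gamma/20$. Then $z'$ is defined and
$$\tan\angle(z',x)\leq\frac4\gamma(\varepsilon+2t^2).$$
\end{lemma}

\begin{proof}
We may assume that $\|z\|=1$ and $x=(1+t^2)^{-1/2}(z+\eta_*)$, where $\eta_*\perp z$ and $\|\eta_*\|=t$. Then $\|z-x\|\leq t$.

If $\eta\perp z$, then $|\langle x,\eta\rangle|\leq t\|\eta\|$, and the component of $\eta$ orthogonal to $x$ has norm at least $(1-t)\|\eta\|$. Hence
\begin{equation}\label{gapz}
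\|L(z\otimes\eta+\eta\otimes z)\|\geq\big(\gamma(1-t)-2t\varepsilon-2t\big)\|\eta\|\geq\frac\gamma2\|\eta\|.
\end{equation}
So the minimizer $\eta$ is unique. At $\eta_*$ the quantity to be minimized is at most $\varepsilon(1+t^2)+t^2\leq\varepsilon+2t^2$. By Pythagoras' theorem and (\ref{gapz}),
$$\|\eta-\eta_*\|\leq\frac2\gamma(\varepsilon+2t^2)\leq\frac12.$$
Since $\|z+\eta_*\|\geq1$, we have $\sin\angle(z',x)\leq\|\eta-\eta_*\|$. The tangent of this angle is at most twice its sine.
\end{proof}

\begin{corollary}\label{iterate}
Under the assumptions of Lemma \ref{newton}, let $t_j$ be the tangent of the angle with $x$ after $j$ steps.

(1) If $\varepsilon=0$, then $t_j\leq2^{-2^j}$.

(2) If $\varepsilon>0$, and each step is followed by a rounding which increases the tangent by at most $\varepsilon$, then $t_j\leq10\varepsilon/\gamma$ for $j\geq\log_2(1/\varepsilon)$.
\end{corollary}

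\begin{proof}
In case (1), the numbers $u_j=8t_j/\gamma$ satisfy $u_0\leq\frac25$ and $u_{j+1}\leq u_j^2$. In case (2), we have $t_{j+1}\leq5\varepsilon/\gamma+\frac25t_j$. This preserves the condition $t_j\leq\gamma/20$, and gives $t_j\leq9\varepsilon/\gamma+(\frac25)^j$.
\end{proof}

It remains to find the rough approximation. The next lemma says that a symmetric tensor which nearly satisfies the equations has an exponentially small component along the tangent directions at $x^{\otimes k}$. The estimate does not involve $n$.

\begin{lemma}\label{decay}
Suppose $x$ is an $(\varepsilon,\gamma)$-zero, $1\leq m<k$, and $\xi\in\Sym^kH$ satisfies $\|\xi\|\leq1$ and $\|L_{12}\xi\|\leq\alpha$. Then for every unit vector $\eta\perp x$,
$$|\langle\eta\otimes x^{\otimes(k-1)},\xi\rangle|\leq m\gamma^{-m}(\alpha+\varepsilon)+\Big(\frac{m}{\gamma^2k}\Big)^{m/2}.$$
\end{lemma}

\begin{proof}
Put $P=xx^*$, $Q=1-P$, and
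$$a_j=\|(Q^{\otimes j}\otimes P^{\otimes(k-j)})\xi\|,\qquad0\leq j\leq k.$$
It is enough to bound $a_1$. Since $\xi$ is symmetric, we have $\sum_j\binom kja_j^2=\|\xi\|^2\leq1$. In particular $a_m\leq\binom km^{-1/2}\leq(m/k)^{m/2}$.

Fix $1\leq j<k$, and let
$$\xi'=(1\otimes1\otimes Q^{\otimes(j-1)}\otimes P^{\otimes(k-j-1)})\xi.$$
This vector is symmetric in the first two factors, and $\|L_{12}\xi'\|\leq\alpha$. We split it into three parts by applying $P\otimes P$, $P\otimes Q+Q\otimes P$ and $Q\otimes Q$ to these two factors.

The image under $L_{12}$ of the first part has norm at most $\varepsilon a_{j-1}\leq\varepsilon$, and that of the third part has norm at most $a_{j+1}$. In terms of an orthonormal basis $\{f_\nu\}$ of $H^{\otimes(k-2)}$, the second part is
$$\sum_\nu(x\otimes\eta_\nu+\eta_\nu\otimes x)\otimes f_\nu,\qquad\eta_\nu\perp x,\quad\sum_\nu\|\eta_\nu\|^2=a_j^2.$$
So its image has norm at least $\gamma a_j$. Therefore
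$$\gamma a_j\leq\alpha+\varepsilon+a_{j+1}.$$
Applying this for $j=1,\dots,m-1$, we get $a_1\leq m\gamma^{-m}(\alpha+\varepsilon)+\gamma^{-m}a_m$.
\end{proof}

\section{Approximate Eigenvectors}\label{eigen}
Now we assume that $H=H_1\otimes\cdots\otimes H_p$ with $2\leq\dim H_i\leq s$, and that $\gamma$ is rational. We look for the zeros which are product vectors. The case $p=1$ is allowed in this section, and then there is no restriction on the zeros.

\begin{notation}\label{param}
Let us put
$$m=\Big\lceil\log_2\frac{2^{13}p^3s^5}{\gamma}\Big\rceil,\qquad k=\Big\lceil\frac{4m}{\gamma^2}\Big\rceil,\qquad T=m\Big(\frac2\gamma\Big)^m,\qquad\varepsilon_0=\frac1m\Big(\frac\gamma4\Big)^m.$$
\end{notation}

Note that $\varepsilon_0\leq\gamma^2/400$.

For $1\leq i\leq p$, let $\sigma_i$ be the unitary on $H^{\otimes k}\otimes H_i$ which exchanges the last factor $H_i$ with the factor $H_i$ in the first copy of $H$. Let $W_i$ be the space of vectors in $\Sym^kH\otimes H_i$ fixed by $\sigma_i$, and let $K_i$ be the compression of $L_{12}^*L_{12}$ to $W_i$. We define an operator $F_i$ on $H^{\otimes k}\otimes H_i$ by
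$$F_i=(1+T^2K_i)^{-1}\ \text{ on }W_i,\qquad F_i=0\ \text{ on }W_i^\perp.$$
Then $0\leq F_i\leq1$. For $t\geq0$ we have $t/(1+T^2t^2)\leq1/(2T)$. By the functional calculus of $K_i^{1/2}$, this gives
\begin{align}
\|L_{12}F_i\zeta\|&\leq\frac{1}{2T}\|\zeta\|,&&\forall\,\zeta\in H^{\otimes k}\otimes H_i,\label{F1}\\
\|F_i\zeta-\zeta\|&\leq\frac T2\|L_{12}\zeta\|,&&\forall\,\zeta\in W_i.\label{F2}
\end{align}
The operator $F_i$ does not depend on any zero. Nevertheless, in the presence of $k$ copies of a zero $x$, it acts on the last factor as the projection onto $x_i$.

\begin{lemma}\label{clone}
Suppose $x=x_1\otimes\cdots\otimes x_p$ is an $(\varepsilon_0,\gamma)$-zero, with $\|x_i\|=1$, and $y=x^{\otimes k}$. Then for every unit vector $w\in H_i$,
$$\|F_i(y\otimes w)-\langle x_i,w\rangle\,y\otimes x_i\|\leq3\cdot2^{-m}.$$
\end{lemma}

\begin{proof}
The vector $y\otimes x_i$ belongs to $W_i$. By (\ref{F2}), the operator $F_i$ moves it by at most $T\varepsilon_0/2=2^{-m-1}$. So it is enough to show that $\|F_i(y\otimes w)\|\leq2\cdot2^{-m}$ for a unit vector $w\perp x_i$.

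Take any unit vector $\zeta$, and let $\xi=F_i\zeta\in W_i$. Let $\eta\in H$ be obtained from $x$ by replacing $x_i$ with $w$. Then $\eta$ is a unit vector orthogonal to $x$. Since $F_i$ is self-adjoint and $\sigma_i\xi=\xi$, we have
$$\langle F_i(y\otimes w),\zeta\rangle=\langle y\otimes w,\xi\rangle=\langle\eta\otimes x^{\otimes(k-1)}\otimes x_i,\xi\rangle=\langle\eta\otimes x^{\otimes(k-1)},\xi'\rangle,$$
where $\xi'=(1\otimes x_i^*)\xi\in\Sym^kH$. Here $\|\xi'\|\leq1$, and $\|L_{12}\xi'\|\leq1/(2T)$ by (\ref{F1}). By Lemma \ref{decay}, the last inner product has absolute value at most
$$m\gamma^{-m}\Big(\frac1{2T}+\varepsilon_0\Big)+2^{-m}=2^{-m-1}+4^{-m}+2^{-m}\leq2\cdot2^{-m}.\qedhere$$
\end{proof}

The operators obtained from $F_i$ need not commute, and the space on which they act is much larger than the inverse of the error. So we cannot diagonalize them simultaneously. The following lemma replaces that step.

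\begin{lemma}\label{search}
Suppose $B_1,\dots,B_r$ are self-adjoint operators of norm at most $2$ on a space of dimension $\Delta$, and $0<h\leq1$. There is a set $\Lambda\subset\mathbb{R}^r$ of at most $2(r+1)\Delta$ points with the following property. If $\lambda\in\mathbb{R}^r$, and there is a unit vector $y$ such that
$$\|B_jy-\lambda_jy\|\leq\frac{h}{8r(r+1)},\qquad1\leq j\leq r,$$
then some $\mu\in\Lambda$ satisfies $|\mu_j-\lambda_j|\leq h/2$ for all $j$. Given the spectral decompositions of the $B_j$, the set $\Lambda$ can be computed with polynomially many operations in $\Delta$, $r$ and $1/h$.
\end{lemma}

\begin{proof}
Consider the $r+1$ grids $\frac{ah}{r+1}+h\mathbb{Z}$, for $0\leq a\leq r$. Fix one of them. It divides $\mathbb{R}$ into half-open cells of length $h$. Let $E_j(I)$ be the spectral projection of $B_j$ for a cell $I$. We define the weight of a word of cells $(I_1,\dots,I_j)$ to be
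$$\|E_j(I_j)\cdots E_1(I_1)\|_2^2,$$
and we call the word heavy if its weight is at least $\frac12$.

The weight of a word is the sum of the weights of its extensions by one cell, and the empty word has weight $\Delta$. Hence every prefix of a heavy word is heavy, and there are at most $2\Delta$ heavy words of each length. We compute them one length at a time. Only the $O(1/h)$ cells which meet $[-2,2]$ need to be tried. For each grid and each heavy word of length $r$, we put the vector of midpoints of its cells in $\Lambda$.

Now take $\lambda$ and $y$ as in the statement, and let $\nu=\frac{h}{2(r+1)}$. Each $\lambda_j$ is at distance less than $\nu$ from at most one of the grids. So there is a grid at distance at least $\nu$ from all of them. Let $I_j$ be its cell containing $\lambda_j$. Then
$$\|y-E_j(I_j)y\|\leq\nu^{-1}\|B_jy-\lambda_jy\|\leq\frac1{4r}.$$
By telescoping, $\|y-E_r(I_r)\cdots E_1(I_1)y\|\leq\frac14$. Thus the word $(I_1,\dots,I_r)$ has weight at least $\frac9{16}$, and it is heavy.
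\end{proof}

\begin{theorem}\label{list}
In time $n^{O(k)}$ one can compute a list of at most $6ps^2n^k$ nonzero rational vectors in $H$, such that for every product vector $x$ which is an $(\varepsilon_0,\gamma)$-zero of $L$, some $z$ in the list satisfies $\tan\angle(z,x)\leq\gamma/20$.
\end{theorem}

\begin{proof}
Let $\{e_a\}$ be the standard basis of $H_i$, and define operators on $H^{\otimes k}$ by
$$B^i_{ab}=(1\otimes e_a^*)F_i(1\otimes e_b).$$
They are contractions, and $(B^i_{ab})^*=B^i_{ba}$. Suppose $x=x_1\otimes\cdots\otimes x_p$ is an $(\varepsilon_0,\gamma)$-zero, and put $y=x^{\otimes k}$ and $P_i=x_ix_i^*$. By Lemma \ref{clone},
$$\|B^i_{ab}y-(P_i)_{ab}\,y\|\leq3\cdot2^{-m}.$$
Let $B_1,\dots,B_r$ be the real and imaginary parts of all the $B^i_{ab}$, so that $r\leq2ps^2$. Let $\lambda_1,\dots,\lambda_r$ be the corresponding real and imaginary parts of the entries of $P_1,\dots,P_p$. Then $\|B_jy-\lambda_jy\|\leq3\cdot2^{-m}$.

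We replace each $B_j$ by a self-adjoint matrix within $2^{-m}$ of it which has rational eigenvalues and rational spectral projections. Such a matrix is found in time $n^{O(k)}$ by approximate diagonalization, followed by the Gram--Schmidt process without normalization. The error is now at most $4\cdot2^{-m}$, and the search in Lemma \ref{search} can be done in exact arithmetic.

Put $\omega=\frac{\gamma}{40p}$ and $h=\omega/s$. Since $r+1\leq3ps^2$, the choice of $m$ gives
$$4\cdot2^{-m}\leq\frac{\gamma}{1920\,p^3s^5}\leq\frac h{8r(r+1)}.$$
So Lemma \ref{search} applies, with $\Delta=n^k$. It produces at most $6ps^2n^k$ tuples of matrices $(Z_1,\dots,Z_p)$, one of which satisfies $\|Z_i-P_i\|_2\leq\omega$ for all $i$.

The rank one projection nearest to $Z_i$ is given by a top eigenvector of $Z_i+Z_i^*$. For each tuple we choose rational vectors $z_i$ whose projections attain the least distance to $Z_i$ up to $\omega/2$, and we put $z=z_1\otimes\cdots\otimes z_p$ in the list. For the tuple close to $(P_1,\dots,P_p)$, the projection onto $z_i$ is within $\frac52\omega$ of $P_i$. Hence $\sin\angle(z_i,x_i)\leq1.8\,\omega$, and
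$$\sin\angle(z,x)\leq1.8\,p\omega=0.045\,\gamma.$$
It follows that $\tan\angle(z,x)\leq\gamma/20$.
\end{proof}

\begin{corollary}\label{count}
The product vectors which are $(0,\gamma)$-zeros of $L$ span at most $6ps^2n^k$ distinct lines.
\end{corollary}

\begin{proof}
Two zeros served by the same $z$ in Theorem \ref{list} make an angle of at most $\gamma/10<\arctan\gamma$. By Proposition \ref{sep}, they span the same line.
\end{proof}

\section{Equivalences and Symmetries}\label{proofs}
We return to gates $U,V\in M$. Let us fix a rational number $\gamma>0$ with
$$4\gamma^2\leq1-c(U).$$
We apply the previous sections to $H=M$, so that $n=N$ and $s=d^2$, and we keep Notation \ref{param}. The map $\Phi(X)=V^*XU$ is a unitary on $M$. Let us define
$$L=\frac1{\sqrt2}\begin{pmatrix}1-\Pi\\(1-\Pi)(\Phi\otimes\Phi)\end{pmatrix}.$$
Then $\|L\|\leq1$, and $L(X\otimes X)=0$ if and only if both $X$ and $\Phi(X)$ are product vectors.

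\begin{lemma}\label{regular}
Suppose $A,B$ are product unitaries and $|AU-VB|\leq\varepsilon$, where $0\leq\varepsilon\leq\frac{\gamma}{5\sqrt D}$. Then $A$ is a $(2\varepsilon,\gamma)$-zero of $L$.
\end{lemma}

\begin{proof}
We have $|\Phi(A)-B|\leq\varepsilon$. Since $\Pi$ fixes $A\otimes A$ and $B\otimes B$, it follows that $\|L(A\otimes A)\|\leq2\varepsilon$.

Let us first assume that $AU=VB$. Then $\Phi(A)=B$ and $\Phi^{-1}(B\g)=AU\g U^*$. Let $R_1,R_2$ be the orthogonal projections of $M$ onto $A\g$ and $AU\g U^*$. Left multiplication by $A$ is unitary, so $\|R_1R_2\|=c(U)$. Hence $\|R_1+R_2\|\leq1+c(U)$. For $\eta\perp A$, we apply Lemma \ref{tangent} to $(A,\eta)$ and to $(B,\Phi\eta)$, and obtain
$$\|L(A\otimes\eta+\eta\otimes A)\|^2\geq\frac12\big(|(1-R_1)\eta|^2+|(1-R_2)\eta|^2\big)\geq\frac{1-c(U)}2|\eta|^2\geq2\gamma^2|\eta|^2.$$

In general, let $L_0$ be the map defined with $V_0=AUB^*$ in place of $V$. The estimate above holds for $L_0$. We have $\|V-V_0\|\leq\sqrt D\,\varepsilon$, and so $\|L-L_0\|\leq\sqrt{2D}\,\varepsilon$. Therefore
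$$\|L(A\otimes\eta+\eta\otimes A)\|\geq(\sqrt2\,\gamma-2\sqrt D\,\varepsilon)|\eta|\geq\gamma|\eta|.\qedhere$$
\end{proof}

\begin{lemma}\label{round}
From a unit vector $z\in M$ one can compute a product unitary $\hat A$ with the following property. If $A$ is a product unitary and $\sin\angle(z,A)\leq\delta$, then $|e^{i\theta}\hat A-A|\leq4p\delta$ for some $\theta\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the reduced state of $z$ on $M_i$, and let $z_i$ be a unit eigenvector for its largest eigenvalue. Let $\hat A_i$ be a unitary nearest to $z_i$, as given by the polar decomposition. We take $\hat A=\hat A_1\otimes\cdots\otimes\hat A_p$.

We have $\langle A_i,\rho_iA_i\rangle\geq1-\delta^2$. So the remaining eigenvalues of $\rho_i$ add up to at most $\delta^2$, and $|\langle z_i,A_i\rangle|^2\geq1-2\delta^2$. After changing the phase of $z_i$, we get $|z_i-A_i|\leq2\delta$, and hence $|\hat A_i-A_i|\leq4\delta$. The errors in the $p$ factors add up to at most $4p\delta$.
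\end{proof}

The next theorem is Theorem \ref{main3} with explicit parameters. For fixed $\gamma$, we have $k=O(\log(pd))$ and $\varepsilon_0\geq N^{-O(1)}$.

\begin{theorem}\label{gates}
Suppose $U,V$ are gates and $0<4\gamma^2\leq1-c(U)$.

(1) We have $|G(U)|\leq6pd^4N^k$.

(2) Let $0<\varepsilon\leq\min\{\frac{\varepsilon_0}2,\frac\gamma{5\sqrt D}\}$. In time $N^{O(k)}\log^{O(1)}(1/\varepsilon)$, one can either find product unitaries $\hat A,\hat B$ with $|\hat AU-V\hat B|\leq200p\varepsilon/\gamma$, or correctly report that $\dist(U,V)>\varepsilon$.
\end{theorem}

\begin{proof}
(1) Take $V=U$. By Lemma \ref{regular}, every element of $G(U)$ is represented by a product vector which is a $(0,\gamma)$-zero. Distinct elements give distinct lines, so Corollary \ref{count} applies.

(2) Compute the list of Theorem \ref{list}. For each vector in it, perform $\lceil\log_2(1/\varepsilon)\rceil$ Newton steps with rounding, as in Corollary \ref{iterate}. We discard the vector if some least squares problem is much worse conditioned than (\ref{gapz}) allows. Otherwise let $z$ be the normalized result. Apply Lemma \ref{round} to $z$ and to $\Phi(z)$, to obtain $\hat A$ and $\hat B$, and choose the phase of $\hat B$ to minimize $|\hat AU-V\hat B|$. Output the pair if this number is verified to be at most $200p\varepsilon/\gamma$. If no pair is output, report that $\dist(U,V)>\varepsilon$.

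To see that the report is correct, suppose $|AU-VB|\leq\varepsilon$ for some product unitaries $A,B$. By Lemma \ref{regular}, $A$ is a $(2\varepsilon,\gamma)$-zero, and $2\varepsilon\leq\varepsilon_0$. By Theorem \ref{list} and Corollary \ref{iterate}, one of the resulting vectors satisfies $\sin\angle(z,A)\leq\delta$, where $\delta=20\varepsilon/\gamma$. Then $\sin\angle(\Phi(z),B)\leq\delta+\varepsilon$. By Lemma \ref{round}, the corresponding pair has
$$|\hat AU-V\hat B|\leq\varepsilon+4p\delta+4p(\delta+\varepsilon)\leq165p\varepsilon/\gamma.$$
The remaining margin absorbs the numerical errors in Lemma \ref{round} and in the final comparison.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{gate}, we may take $\gamma=\frac12$. By Proposition \ref{scott}, we have $k=O(\log(pd))=O(\log d)$. So the upper bound follows from Theorem \ref{gates}(1).

For the lower bound, take a prime $\ell$ with $2p\leq\ell\leq4p$. For an integer $\mu\geq1$, put $d=\ell^\mu$, and index the standard basis of $\C^d$ by $\mathbb{F}_\ell^\mu$. Let
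$$\psi=d^{-p/2}\sum_fe_{f(1)}\otimes\cdots\otimes e_{f(2p)},$$
where $f$ runs over the polynomials of degree less than $p$ with coefficients in $\mathbb{F}_\ell^\mu$. This is the usual construction from a Reed--Solomon code, see \cite{GAL15}. The values of $f$ at any $p$ of the points are arbitrary, and they determine $f$. So $\psi$ is a perfect tensor.

The group $GL_\mu(\mathbb{F}_\ell)$ permutes the basis of each party. Acting on all parties at once, it fixes $\psi$, and so it embeds in $G(\psi)$. Its order is at least $\frac14\ell^{\mu^2}\geq\frac14d^{\log d/\log4p}$.
\end{proof}

For the exact test we combine the quadratic convergence of Newton's method with a separation bound, as in \cite{ESY17}. We need the following special case of \cite[Theorem 1]{JPT13}.

\begin{proposition}\label{jpt}
Suppose $f$ is a polynomial of degree at most $4$ in $\nu\geq2$ real variables, and $\Sigma$ is a sphere $\sum x_j^2=D$. If $D$ and the coefficients of $f$ are integers with at most $\beta$ bits, then $\min_\Sigma f$ is either zero or of absolute value at least $2^{-\beta2^{O(\nu)}}$.
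\end{proposition}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $U,V$ be the matrices of $\psi,\phi$. As before, we take $\gamma=\frac12$, and then $k=O(\log d)$. The first statement follows from Proposition \ref{gate} and Theorem \ref{gates}(2), applied with accuracy $\min\{\frac{\varepsilon}{400p},\frac{\varepsilon_0}2,\frac1{10\sqrt D}\}$.

Now suppose that $U,V$ have rational entries with $b$ bits. Then $L^*L$ is rational. Consider the homogeneous quartic polynomial
$$f(z)=\|L(z\otimes z)\|^2+\big|z^*z-|z|^21\big|^2$$
in the $2N$ real coordinates of $z\in M$. On the sphere $|z|=1$, it vanishes exactly when $z$ is unitary and both $z$ and $\Phi(z)$ are product vectors. A product vector which is unitary is a product unitary. So the minimum of $f$ on this sphere is zero if and only if $\psi$ and $\phi$ are equivalent. After clearing denominators, Proposition \ref{jpt} gives an integer $J=O(N+\log b)$ such that the minimum is either zero or greater than $2^{-2^J}$. We enlarge $J$ if necessary, so that $2^{2^J}\geq8D$.

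For each vector in the list of Theorem \ref{list}, perform $J$ Newton steps in exact arithmetic, discarding the vector if a step is not defined. Let $z$ be the result, and test whether
$$f(z)\leq2^{-2^J}|z|^4.$$
The threshold is computed by repeated squaring. If some vector passes the test, then $\psi$ and $\phi$ are equivalent, by the choice of $J$.

Conversely suppose $AU=VB$ for product unitaries $A,B$. By Lemma \ref{regular} and Corollary \ref{iterate}(1), one of the results satisfies $|z-A|\leq t=2^{-2^J}$, after it is normalized and its phase is adjusted. Then $\|L(z\otimes z)\|\leq2t$, and $|z^*z-1|\leq(\|z\|+1)t\leq2\sqrt D\,t$. So $f(z)\leq8Dt^2\leq t$, and this vector passes the test.
\end{proof}

\begin{remark}
The proof needs a cut across which $\psi$ is a unitary. With an odd number of parties, a cut gives only an isometry, the analogue of $\Phi$ is not unitary, and we have no substitute for Lemma \ref{regular}.

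There is a parallel with coding theory. The diagonal symmetries with entries $\pm1$ which fix an absolutely maximally entangled state with four parties form a binary code that is locally correctable with three queries. By Theorem \ref{main2}, this code has dimension $O(\log^2d)$. Kothari and Manohar proved a bound of the same order for three-query codes given by designs \cite{KM24}. For five parties the same construction gives a code with four queries, and we know of no polylogarithmic bound for such codes in general.
\end{remark}

\end{document}
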